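# Sharp minimax adaptive estimation of nonparametric hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the emission densities of a stationary hidden Markov model with an unknown finite number of states and an invertible transition matrix. The densities are assumed distinct, and may be linearly dependent. We first prove an oracle inequality that gives each density its own minimax rate, with no logarithmic loss. We then determine the exact asymptotic constant of the local minimax risk over Sobolev classes, for every state and every combination of smoothness indices. The constant is expressed through an information matrix built from the law of one hidden state given all the other observations. A single estimator attains it for all states, without knowing their number, their smoothness or the transition matrix.

## 1. Introduction

### 1.1 Context and motivations

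A hidden Markov model (HMM) describes a time series whose terms are drawn from $K$ populations, the current population being selected by an unobserved Markov chain. The time dependence makes the model identifiable without parametric assumptions. Gassiat, Cleynen and Robin (2016) proved this for an invertible transition matrix and linearly independent emission laws. Alexandrovich, Holzmann and Leister (2016) showed that distinct emission laws suffice.

De Castro, Gassiat and Lacour (2016) obtained adaptive rates. With $N$ observations in dimension $D$, their penalized least-squares estimator has quadratic risk of order $(\log N/N)^{2s/(2s+D)}$, where $s$ is the smallest smoothness among the emission densities. They assume a known $K$, linear independence, and a generic algebraic condition called [HD]. They ask whether the usual rate survives linear dependence, and whether one can adapt to the smoothness of each state.

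Lehéricy (2018) answered the second question up to logarithmic factors. Abraham, Gassiat and Naulet (2025) removed these factors when $K=2$. To our knowledge the first question has remained open, and the minimax risk has been known at best up to a constant factor. This factor matters: the rate is the same as with observed states, so the whole asymptotic cost of hiding them lies in the constant.

### 1.2 Contribution

Our first result, Theorem 3, holds for any orthonormal basis and any bounded, distinct emission densities. It bounds the risk for state $k$ by a multiple of
$$\inf_M\Big\{\|f_k-f_{M,k}\|_2^2+\frac MN\Big\}+\frac{\log N}N ,$$
where $f_{M,k}$ is the projection of $f_k$ on the first $M$ basis functions. The bound of De Castro, Gassiat and Lacour has $M\log N/N$ in place of $M/N$ and sums the biases over all states. We also dispense with [HD], linear independence and the knowledge of $K$.

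Our main result, Theorem 5, gives the exact constant. Let $w$ be the conditional law of the state $X_0$ given the observations $(Y_t)_{t\ne0}$, and set
$$J(y)=\mathbb E\Big[\frac{ww^\top}{\sum_jw_jf_j(y)}\Big].$$
Here is a special case.

**Theorem 1.** *Consider a stationary HMM on the circle, with an invertible, irreducible and aperiodic transition matrix, and distinct, continuous, positive emission densities. Let each $f_j$ range over a Sobolev ball of smoothness $s_j$ and squared radius $R_j$, the $s_j$ being distinct. The local minimax quadratic risk for $f_k$ is asymptotically equivalent to*
$$\big((2s_k+1)R_k\big)^{\frac1{2s_k+1}}\Big(\frac{s_k\,\sigma_k^2}{\pi(s_k+1)N}\Big)^{\frac{2s_k}{2s_k+1}},\qquad \sigma_k^2=\int\Omega(y)\,dy .$$
*Here $\Omega(y)$ is the conditional variance of coordinate $k$ of a $\mathcal N(0,J(y)^{-1})$ vector, given the coordinates of the smoother states. One estimator attains this bound for all $k$, up to label switching, without knowledge of $K$, the transition matrix, the $s_j$ or the $R_j$.*

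Theorem 5 also covers every dimension and ties among the $s_j$. With ties, the constant is the value of an explicit minimization problem.

The method is as follows. Given a coarse description of its neighbours, an observation follows a mixture of the $f_j$ whose proportions can be estimated at a nearly parametric rate. Weighting the observations then gives nearly unbiased estimates of the coefficients of all the $f_j$, with correlated errors. We combine these estimates across states by least squares, in blocks localized in both position and frequency.

### 1.3 Related works

Bonhomme, Jochmans and Robin (2016) reach the usual rate with non-adaptive series estimators. Lehéricy (2019) estimates $K$ consistently, including for emissions that are merely distinct. Abraham, Castillo and Gassiat (2022) prove minimax lower bounds by revealing the hidden states. Pham, Le, Rinaldo and Ho (2026) study the effect of separation for Gaussian emissions.

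The closest works are Lehéricy (2018) and Abraham, Gassiat and Naulet (2025). The former treats any known $K$ under linear independence, with logarithmic losses. The latter finds the two-state minimax risk up to constant factors, non-asymptotically and near the independent case. It discovered that a rough density can borrow strength from a smoother one. Our constant measures this effect exactly, for any $K$.

Several of our tools come from earlier work.

- The spectral step follows Hsu, Kakade and Zhang (2012), Anandkumar, Hsu and Kakade (2012), and Bonhomme, Jochmans and Robin (2016).
- Weighted empirical measures are classical for mixtures with known varying proportions (Maiboroda and Sugakova, 2012). Chagny et al. (2020) use estimated weights in a two-class mixture.
- Exact constants originate with Pinsker (1980), and blockwise adaptation with Efromovich and Pinsker (1984). For independent observations from one density, see Golubev (1992) and Efromovich (2008). Matsuda (2022) treats vector Gaussian sequences by blockwise matrix shrinkage.
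- Adaptation by linear aggregation on a held-out sample is due to Nemirovski (2000) and, for densities, to Rigollet and Tsybakov (2007).
- The lower bound uses the van Trees method as in Gill and Levit (1995).

### 1.4 Outline of the paper

Section 2 gives the setting and Section 3 the estimator. Section 4 states the oracle inequality and the main result. Section 5 describes the spectral step, and Section 6 discusses the scope of the results. Proofs are in Section 7 and two appendices.

## 2. Notations and assumptions

### 2.1 Nonparametric hidden Markov model

Let $(X_t)_{t\in\mathbb Z}$ be a Markov chain on $\{1,\dots,K\}$, $K\ge2$, with transition matrix $Q$ and stationary law $\boldsymbol\pi=(\pi_j)$. Given this chain, the $Y_t$ are independent, and $Y_t$ has Lebesgue density $f_{X_t}$ on a Borel set $\mathcal Y\subset\mathbb R^D$. We observe $Y_1,\dots,Y_N$. Write $f=(f_1,\dots,f_K)^\top$, $\theta=(Q,f)$ and $\mu_j=f_j\,dy$.

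Our bounds are uniform near a reference parameter $\theta^\star=(Q^\star,f^\star)$. Let $\mathcal V_\delta$ be the set of $\theta$ such that, for all $j$,
$$\|Q-Q^\star\|\le\delta,\qquad\|f_j-f_j^\star\|_1\le\delta,\qquad\|f_j\|_\infty\le\|f_j^\star\|_\infty+1 .$$
The positive constants $C,c$ and $\rho<1$ may depend on $\theta^\star$ and change from line to line. They do not depend on $N$ or $\theta$, and terms $o(1)$ are uniform in $\theta$. We write $e_k$ for the $k$-th unit vector, $\preceq$ for the order on symmetric matrices, and $\dagger$ for the pseudo-inverse.

### 2.2 Projections and discretizations

Fix an orthonormal basis $(\varphi_i)_{i\ge1}$ of $L^2(\mathcal Y)$, and let $f_{M,k}$ be the projection of $f_k$ on $\varphi_1,\dots,\varphi_M$. Any nested sequence of finite-dimensional spaces with dense union can be described in this way.

Fix also finite measurable partitions $(\mathcal C_\ell)_{\ell\ge1}$ of $\mathcal Y$ with at least two cells. Each refines the previous one, and together they generate the Borel sets. On the torus $\mathbb T^D=[0,1)^D$ we take the dyadic cubes of side $2^{-\ell}$. Let $[y]$ be the cell of $\mathcal C_\ell$ containing $y$, and set
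$$U_t^-=([Y_{t-1}],\dots,[Y_{t-\ell}]),\qquad U_t^+=([Y_{t+1}],\dots,[Y_{t+\ell}]),\qquad U_t=(U_t^-,U_t^+).$$
Define $p(u)\in\mathbb R_+^K$ by $p_j(u)=\mathbb P(X_0=j,U_0=u)$. Then
$$(U_0,Y_0)\ \text{ has density }\ (u,y)\mapsto p(u)\cdot f(y).\tag{1}$$

### 2.3 Assumptions

- **[H1]** $Q^\star$ is invertible.
- **[H2]** $Q^\star$ is irreducible and aperiodic.
- **[H3]** The chain is stationary.
- **[H4′]** The densities $f_j^\star$ are bounded, and the laws $\mu_j^\star$ are pairwise distinct.

These assumptions are in force throughout. For $\delta_0$ small enough, uniformly on $\mathcal V_{\delta_0}$,
$$\pi_j\ge c,\qquad|Q^t(i,j)-\pi_j|\le C\rho^t.\tag{2}$$

### 2.4 Identifiability lemma

Let $A_\pm$ be the matrices with entries $A_\pm(v,j)=\mathbb P(U_0^\pm=v\mid X_0=j)$. The following is a discretized form of a key step in Alexandrovich, Holzmann and Leister (2016).

**Lemma 2.** *There is a level $\ell_0$ at which, under $\theta^\star$, both $A_-$ and $A_+$ have rank $K$. Moreover, some function $\chi_0:\mathcal C_{\ell_0}\to\{1,\dots,\ell_0\}$ has pairwise distinct means $\mu_j^\star(\chi_0)$.*

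## 3. The weighted least-squares estimator

Let $\ell=\ell_N$ be the largest integer such that
$$m:=|\mathcal C_\ell|^{2\ell+1}\le\log\log N .$$
Then $\ell\to\infty$ and $\ell\le m$. Cut the sample into three consecutive segments separated by gaps of length $\lceil\log^2N\rceil$. The first and third have length $\lfloor\varepsilon_NN\rfloor$, and the second takes the rest. Let $I_i$ be the set of $t$ such that $[t-\ell,t+\ell]$ lies in segment $i$, and let $n_i=|I_i|$.

The estimator uses the fraction $\varepsilon_N$, a working density $\tilde f$, an orthonormal basis $(\varphi_\lambda)$, and a finite family $\mathcal B$ of disjoint finite blocks of indices. They are specified below.

**Step 1.** From the first segment, compute the estimates $\hat K$, $\hat p(u)\in\mathbb R_+^{\hat K}$ and $\hat\mu_j$ of Section 5.

**Step 2.** With the convention $0/0=0$, form the weights
$$\hat J(y)=\sum_u\frac{\hat p(u)\hat p(u)^\top}{\hat p(u)\cdot\tilde f(y)},\qquad\psi(u,y)=\hat J(y)^{-1}\frac{\hat p(u)}{\hat p(u)\cdot\tilde f(y)} .$$

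**Step 3.** Compute the vectors
$$Z_\lambda=\frac1{n_2}\sum_{t\in I_2}\psi(U_t,Y_t)\varphi_\lambda(Y_t),\qquad Z'_\lambda=\frac1{n_3}\sum_{t\in I_3}\psi(U_t,Y_t)\varphi_\lambda(Y_t).$$

**Step 4.** Let $\mathcal W$ be the span of the functions $\sum_{\lambda\in B}Z_{\lambda,j}\varphi_\lambda$, for $B\in\mathcal B$ and $j\le\hat K$. Project $\sum_{B\in\mathcal B}\sum_{\lambda\in B}Z'_{\lambda,k}\varphi_\lambda$ orthogonally on $\mathcal W$, then on the $L^2$ ball of radius $N$. The result is $\hat f_k$.

If an operation is undefined, return $\hat K=1$ and $\hat f_1=0$. Step 4 is a linear regression with $\hat K$ regressors in each block. We use two tunings.

**Tuning I (any $\mathcal Y$).** Take $\varepsilon_N=1/4$, $\tilde f\equiv(1,\dots,1)^\top$, the basis of Section 2.2, and the blocks $\{2^i,\dots,2^{i+1}-1\}$ for $1\le2^i\le N$.

**Tuning II ($\mathcal Y=\mathbb T^D$).** Take $\varepsilon_N=1/\ell$ and the histogram $\tilde f_j(y)=2^{\ell D}\hat\mu_j([y])$. With $q=2\ell+1$, set
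$$\kappa(y)=q^{-D/2}\sum_{\eta\in\mathbb Z^D,\ |\eta|_\infty\le\ell}e^{2\pi i\eta\cdot y},\qquad\varphi_{z,\omega}(y)=\kappa(y-z)\big(\cos2\pi\omega\cdot y+\sin2\pi\omega\cdot y\big).$$
The index is $\lambda=(z,\omega)$, with position $z\in\{0,\frac1q,\dots,\frac{q-1}q\}^D$ and frequency $\omega\in q\mathbb Z^D$. This is an orthonormal basis (Lemma 14). Put $r_0=0$ and $r_i=(1+1/\ell)^{i-1}$ for $i\ge1$. The blocks are the sets $\{(z,\omega):r_i\le|\omega|<r_{i+1}\}$, for each $z$ and each $i$ with $r_i\le N^{1/D}$.

The states can only be recovered up to relabelling. To state the results, let $\tau(k)$ be an index $j$ minimizing $\sum_{x\in\mathcal C_\ell}|\hat\mu_j(x)-\mu_k^\star(x)|$, with $\tau\equiv1$ if the procedure fails. The map $\tau$ only names the outputs and is not used to compute them.

## 4. Adaptive estimation of the emission distributions

### 4.1 Oracle inequality

**Theorem 3.** *Use Tuning I. There are $\delta_0>0$, $C$ and $N_0$ such that the following holds for all $N\ge N_0$ and $\theta\in\mathcal V_{\delta_0}$. With probability at least $1-2N^{-3}$, $\hat K=K$ and $\tau$ is a permutation. Moreover, for every $k$,*
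$$\mathbb E_\theta\|\hat f_{\tau(k)}-f_k\|_2^2\le C\inf_{M\ge1}\Big\{\|f_k-f_{M,k}\|_2^2+\frac MN\Big\}+C\,\frac{\log N}N .$$

In particular, if $\|f_k-f_{M,k}\|_2=O(M^{-s_k/D})$, the risk is $O(N^{-2s_k/(2s_k+D)})$. No smoothness is required of the other densities.

### 4.2 Main result

Let $\mathcal Y=\mathbb T^D$. For a function $h$ with Fourier coefficients $\mathcal Fh(\eta)$, put $|h|_s^2=\sum_{\eta\in\mathbb Z^D}|2\pi\eta|^{2s}|\mathcal Fh(\eta)|^2$. Fix arbitrary $s_j>0$ and $R_j>0$ for $j\le K$, and assume:

- **[HP]** Each $f_j^\star$ is continuous and positive, and $|f_j^\star|_{s_j}<\infty$.

The local parameter sets are
$$\Theta(\delta)=\big\{\theta:\ \|Q-Q^\star\|\le\delta,\ \ \|f_j-f_j^\star\|_\infty\le\delta,\ \ |f_j-f_j^\star|_{s_j}^2\le R_j\ \text{ for all }j\big\}.$$
Under $\theta^\star$, define
$$w_j=\mathbb P\big(X_0=j\mid(Y_t)_{t\ne0}\big),\qquad J(y)=\mathbb E\Big[\frac{ww^\top}{w\cdot f^\star(y)}\Big].$$

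**Lemma 4.** *Under [HP], $J$ is continuous and positive definite on $\mathbb T^D$.*

Put $\Sigma(y)=J(y)^{-1}$. Fix a state $k$ and write $s=s_k$. Let $\mathcal E$, $\mathcal S$ and $\mathcal R$ be the sets of states with $s_j=s$, $s_j>s$ and $s_j<s$, respectively. Define the Schur complement
$$\Omega=\Sigma_{\mathcal{EE}}-\Sigma_{\mathcal{ES}}\Sigma_{\mathcal{SS}}^{-1}\Sigma_{\mathcal{SE}},$$
with $\Omega=\Sigma_{\mathcal{EE}}$ if $\mathcal S$ is empty. Equivalently,
$$a^\top\Omega a=\min\{\bar a^\top\Sigma\bar a:\ \bar a\in\mathbb R^K,\ \bar a_{\mathcal E}=a,\ \bar a_{\mathcal R}=0\},\qquad a\in\mathbb R^{\mathcal E}.\tag{3}$$
For $\gamma\in(0,\infty)^{\mathcal E}$, set
$$F(\gamma)=\int_{\mathbb T^D}\int_{\mathbb R^D}\min\Big\{a^\top\Omega(y)a:\ \sum_{j\in\mathcal E}\frac{(a-e_k)_j^2}{\gamma_j}\le|2\pi\xi|^{2s}\Big\}\,d\xi\,dy,\tag{4}$$
and
$$\mathsf P_k=\inf_\gamma\Big\{\sum_{j\in\mathcal E}\gamma_jR_j+F(\gamma)\Big\}.$$

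**Theorem 5 (Sharp adaptive estimation).** *Assume [H1]–[H3], [H4′] and [HP]. Then $0<\mathsf P_k<\infty$ for every $k$, and the following holds.*

*(i) For every $\delta>0$,*
$$\liminf_{N\to\infty}\ N^{\frac{2s_k}{2s_k+D}}\ \inf_{\check f}\ \sup_{\theta\in\Theta(\delta),\ Q=Q^\star}\mathbb E_\theta\|\check f-f_k\|_2^2\ \ge\ \mathsf P_k .$$
*The infimum is over all estimators, which may depend on $K$, $\theta^\star$, $(s_j)$ and $(R_j)$.*

*(ii) The estimator with Tuning II, which depends on none of these, satisfies*
$$\lim_{\delta\downarrow0}\ \limsup_{N\to\infty}\ N^{\frac{2s_k}{2s_k+D}}\sup_{\theta\in\Theta(\delta)}\mathbb E_\theta\|\hat f_{\tau(k)}-f_k\|_2^2\ =\ \mathsf P_k .$$

When $\mathcal E=\{k\}$ the constant has a closed form, which gives Theorem 1. Let $v_D$ be the volume of the unit ball of $\mathbb R^D$.

**Corollary 6.** *Suppose $s_j\ne s_k$ for all $j\ne k$, and let $\sigma_k^2=\int\Omega(y)\,dy$.*

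*(a) One has*
$$\mathsf P_k=\frac{2s+D}D\,R_k^{\frac D{2s+D}}\Big(\frac{D\,s\,v_D\,\sigma_k^2}{(2\pi)^D(s+D)(2s+D)}\Big)^{\frac{2s}{2s+D}}.$$

*(b) One has $\sigma_k^2>1/\pi_k^\star$. If $k$ is the roughest state, then $\sigma_k^2=\int1/J_{kk}$. If it is the smoothest, then $\sigma_k^2=\int(J^{-1})_{kk}$.*

*(c) Keep $f^\star$ fixed, and let $Q^\star$ tend to a matrix whose rows all equal a positive vector $\boldsymbol\pi$. Then $\sigma_k^2\to1/\pi_k^2$ for the roughest state, and $\sigma_k^2\to\infty$ for the smoothest.*

The value $\sigma_k^2=1/\pi_k^\star$ gives Pinsker's bound for $N\pi_k^\star$ direct observations from $f_k$. Hiding the states therefore always has a cost: it divides the effective sample size by exactly $\pi_k^\star\sigma_k^2>1$. Part (c) is a $K$-state counterpart of the transition found by Abraham, Gassiat and Naulet (2025).

## 5. Spectral estimation of the discretized model

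For $x\in\mathcal C_\ell$, define the matrix $H_x(v,v')=\mathbb P(U_0^-=v,[Y_0]=x,U_0^+=v')$. Let $\hat H_x$ be its empirical version over $t\in I_1$. Put $H=\sum_xH_x$ and $\hat H=\sum_x\hat H_x$.

1. Let $\tilde H$ be obtained from $\hat H$ by setting to zero the singular values below $N^{-1/4}$. Let $\hat K$ be its rank.
2. For each $\chi:\mathcal C_\ell\to\{1,\dots,\ell\}$, form $\hat M_\chi=\big(\sum_x\chi(x)\hat H_x\big)\tilde H^\dagger$. Its *gap* is the smallest distance between two of its $\hat K$ eigenvalues of largest modulus, counted with multiplicity. There are at most $\log N$ functions $\chi$.
3. Choose $\chi$ with the largest gap. Let $\hat E_1,\dots,\hat E_{\hat K}$ be the spectral projectors of these eigenvalues. The procedure fails unless they are real and simple.
4. Set $\hat p_j(v,v')=\max\{0,(\hat E_j\hat H)(v,v')\}$ and $\hat\mu_j(x)=\mathbf 1^\top\hat E_j\hat H_x\mathbf 1\,/\,\mathbf 1^\top\hat E_j\hat H\mathbf 1$.

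Let $\Delta=\sum_{x,v,v'}|\hat H_x(v,v')-H_x(v,v')|$ and $\mathcal G=\{\Delta\le N^{-1/3}\}$.

**Proposition 7.** *For $\delta_0$ small enough, $N$ large enough and $\theta\in\mathcal V_{\delta_0}$, one has $\mathbb P(\mathcal G^c)\le N^{-3}$ and $\mathbb E\Delta^2\le Cm^C/N$. On $\mathcal G$, $\hat K=K$, $\tau$ is a permutation, and*
$$\sum_{k,u}|\hat p_{\tau(k)}(u)-p_k(u)|+\sum_{k,x}|\hat\mu_{\tau(k)}(x)-\mu_k(x)|\le Cm^C\Delta .$$

## 6. Discussion

Linear dependence of the emission densities does not affect the minimax rate. Ignorance of $K$, $Q$ and the smoothness indices does not even affect the local minimax constant.

Our results have limits. They are stated in expectation and for a single trajectory. The exact constant requires periodic boundary conditions and a positive, continuous centre $f^\star$. The level $\ell_N$ grows very slowly, which keeps the proofs short but is not a practical recommendation. Finally, the bounds are not uniform as $\theta^\star$ approaches a non-identifiable parameter. For $K>2$, that regime remains to be understood.

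## 7. Proofs

### 7.1 Proof of Lemma 2

Since the partitions generate the Borel sets, there is $\ell_0\ge K^2$ such that the $\mu_j^\star$ have distinct restrictions to $\mathcal C_{\ell_0}$. Then $\chi\mapsto\prod_{i<j}(\mu_i^\star(\chi)-\mu_j^\star(\chi))$ is a nonzero polynomial of degree less than $\ell_0$ in the values of $\chi$. It cannot vanish on the whole grid $\{1,\dots,\ell_0\}^{\mathcal C_{\ell_0}}$, which gives $\chi_0$.

Let $\mathcal H_L\subset\mathbb R^K$ be the space of vectors $\big(\mathbb E[g([Y_1],\dots,[Y_L])\mid X_0=j]\big)_j$, where $g$ is arbitrary. It contains $\mathbf 1$. By the Markov property,
$$\mathcal H_{L+1}=Q^\star\operatorname{span}\big\{\operatorname{diag}(\mu_j^\star(\chi))\,a:\ \chi\in\mathbb R^{\mathcal C_{\ell_0}},\ a\in\mathcal H_L\big\}.$$
The span contains $\mathcal H_L$ and $Q^\star$ is invertible. Hence the dimension increases strictly unless $\mathcal H_L$ is invariant under $\operatorname{diag}(\mu_j^\star(\chi_0))$. In that case the Vandermonde determinant shows that $\mathcal H_L=\mathbb R^K$. So $\mathcal H_{K-1}=\mathbb R^K$, and $A_+$ has rank $K$. The reversed chain also has an invertible transition matrix, which settles $A_-$. ∎

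### 7.2 Proof of Lemma 4

For $p\in\mathbb R_+^K$ and $x\in(0,\infty)^K$, let $\Phi(p,x)=pp^\top/(p\cdot x)$, with $\Phi(0,x)=0$. For each $a$, the map $p\mapsto a^\top\Phi(p,x)a$ is convex and homogeneous of degree one, hence subadditive. For $x,x'$ in a fixed compact subset of $(0,\infty)^K$, differentiation gives
$$\|\Phi(p,x)-\Phi(p',x')\|\le C\big(|p-p'|+|p|\,|x-x'|\big).\tag{5}$$

Set $J_\ell(\theta,x)=\sum_u\Phi(p(u),x)$. By subadditivity, $J_\ell$ is nondecreasing in $\ell$. Under $\theta^\star$, the vectors $p(u)$ at level $\ell_0$ span $\mathbb R^K$, by Lemma 2. By continuity, for $\delta_0$ small and $x$ in a fixed compact set,
$$J_\ell(\theta,x)\succeq c\,\mathrm{Id}\qquad(\ell\ge\ell_0,\ \theta\in\mathcal V_{\delta_0}).\tag{6}$$
This part does not use [HP].

By homogeneity, $J_\ell(\theta^\star,x)=\mathbb E\,\Phi(\mathbb P(X_0=\cdot\mid U_0),x)$. The $\sigma$-fields generated by $U_0$ increase with $\ell$ to that of $(Y_t)_{t\ne0}$. Martingale convergence and (5) give
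$$\sup_y\|J_\ell(\theta^\star,f^\star(y))-J(y)\|\to0.\tag{7}$$
The lemma follows from (5), (6) and (7). ∎

We also need an approximation of $J$ from above. Under $\theta^\star$, let $w^{(L)}$ be the law of $X_0$ given $X_{-L}$, $X_L$ and $(Y_t)_{0<|t|<L}$. We claim that
$$|w^{(L)}-w|\le C\rho^L,\qquad\text{and}\qquad w_j>0\ \text{ a.s. for all }j.\tag{8}$$
With $F_t=\operatorname{diag}f^\star(Y_t)$, the number $w_j^{(L)}$ is proportional to $\alpha(X_{-L},j)\,\alpha'(j,X_L)$, where
$$\alpha=Q^\star F_{-L+1}Q^\star\cdots F_{-1}Q^\star,\qquad\alpha'=Q^\star F_1Q^\star\cdots F_{L-1}Q^\star .$$
Choose $L_0$ such that $(Q^\star)^{L_0}$ has positive entries. By [HP], any product of $L_0$ consecutive factors $Q^\star F_t$, or $F_tQ^\star$, has entries in a fixed interval $[c,C]$.

We use Birkhoff's theorem (Seneta, 1981, Chapter 3). Such a matrix contracts the projective distance $\log\max_{i,j}(x_ix'_j/x_jx'_i)$ by a factor at most $(C-c)/(C+c)$. A nonnegative matrix with no zero row or column does not expand this distance. So for $L>L_0$ the rows of $\alpha$ are positive and within projective distance $C\rho^L$ of one another, and so are the columns of $\alpha'$.

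Thus $w^{(L)}$ is positive, and it varies by at most $C\rho^L$ with $(X_{-L},X_L)$. The Markov property gives $w=\mathbb E[w^{(L)}\mid(Y_t)_{t\ne0}]$, and (8) follows.

### 7.3 Proof of Proposition 7

The quantity $\Delta$ is a sum of $m$ deviations of empirical frequencies, and $n_1\ge cN/\ell$. The two probabilistic bounds therefore follow from Lemma 12. We now work on $\mathcal G$, where $m^C\Delta=o(1)$ for every fixed $C$.

*Population quantities.* By continuity, at level $\ell_0$ the $K$-th singular values of $A_\pm$ and the differences between the $\mu_j(\chi_0)$ are bounded below on $\mathcal V_{\delta_0}$. The matrices $A_\pm$ at level $\ell_0$ are obtained from those at level $\ell$ by summing rows, an operation of norm at most $\sqrt m$. Hence $\|A_\pm^\dagger\|\le C\sqrt m$ at level $\ell$.

Conditional independence given $X_0$ yields
$$H_x=A_-\operatorname{diag}(\pi_j\mu_j(x))A_+^\top,\qquad H=A_-\operatorname{diag}(\pi_j)A_+^\top .$$
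So $H$ has rank $K$ and $\|H^\dagger\|\le Cm$. Put $E_j=A_-e_je_j^\top A_-^\dagger$ for $j\ge1$, and $E_0=\mathrm{Id}-A_-A_-^\dagger$. These projectors sum to $\mathrm{Id}$, annihilate one another, and have norm at most $C\sqrt m$. Furthermore,
$$M_\chi:=\Big(\sum_x\chi(x)H_x\Big)H^\dagger=\sum_{j=1}^K\mu_j(\chi)E_j,$$
$$(E_jH)(v,v')=p_j(v,v'),\qquad\mathbf 1^\top E_jH_x\mathbf 1=\pi_j\mu_j(x).\tag{9}$$

*Perturbation.* Since $\|\hat H-H\|\le\Delta$, Weyl's inequality gives $\hat K=K$ and $\|\tilde H-H\|\le2\Delta$. Matrices of equal rank satisfy $\|X^\dagger-Y^\dagger\|\le2\|X^\dagger\|\|Y^\dagger\|\|X-Y\|$ (Wedin, 1973). Hence $\|\hat M_\chi-M_\chi\|\le Cm^C\Delta$ for all $\chi$.

Let $\mathrm{Sp}=\{0,\mu_1(\chi),\dots,\mu_K(\chi)\}$. The expansion of $M_\chi$ gives
$$\|(\zeta-M_\chi)^{-1}\|\le C\sqrt m/\operatorname{dist}(\zeta,\mathrm{Sp}).$$
So every eigenvalue of every matrix on the segment from $M_\chi$ to $\hat M_\chi$ lies in the union of the discs of radius $Cm^C\Delta$ centred on $\mathrm{Sp}$. By continuity, each connected component of this union contains a constant number of eigenvalues along the segment. As $\mu_j(\chi)\ge1$, the $K$ leading eigenvalues of $\hat M_\chi$ can be paired with the $\mu_j(\chi)$ with error $o(1)$, uniformly in $\chi$.

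The function $\chi_0$ is one of the candidates. Hence, for the selected $\chi$, the points of $\mathrm{Sp}$ are at mutual distance at least $c$. A circle of radius $c/4$ around $\mu_j(\chi)$ encloses exactly one eigenvalue of $\hat M_\chi$, which is real because $\hat M_\chi$ is real. Integrating the resolvent identity on this circle gives $\|\hat E_j-E_j\|\le Cm^C\Delta$, for a suitable numbering.

By (9) and (2), the announced bound holds for this numbering. Finally, the restrictions of the $\mu_k^\star$ to $\mathcal C_\ell$ are at mutual $\ell^1$ distance at least $c$, and $\|f_k-f_k^\star\|_1\le\delta_0$. So for $\delta_0$ small this numbering is $\tau$. ∎

### 7.4 Proof of Theorem 3

We first prove a risk bound valid for both tunings. With Tuning I we take $\theta\in\mathcal V_{\delta_0}$. With Tuning II we assume [HP] and take $\theta\in\Theta(\delta_0)\subset\mathcal V_{\delta_0}$. In both cases $\delta_0$ is small and $N$ is large. On $\mathcal G$ we relabel the outputs so that $\tau$ is the identity, and we define
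$$\bar f(y)=\sum_u\psi(u,y)\,\big(p(u)\cdot f(y)\big),\qquad V(y)=\sum_u\psi(u,y)\psi(u,y)^\top\big(p(u)\cdot f(y)\big).$$

**Lemma 8.** *On $\mathcal G$, one has $|\psi|\le C$, $V\preceq C\,\mathrm{Id}$ and $\|\bar f-f\|_2\le Cm^C\Delta$. With Tuning II, for every $\epsilon>0$ there is $\delta>0$ such that, for $N$ large and $\theta\in\Theta(\delta)$, one has $V(y)\preceq\Sigma(y)+\epsilon\,\mathrm{Id}$ on $\mathcal G$.*

*Proof.* With Tuning II and $\theta\in\Theta(\delta)$, Proposition 7 and the continuity of $f^\star$ give $\|\tilde f_j-f_j^\star\|_\infty\le\delta+o(1)$. So with either tuning $\tilde f$ stays in a compact subset of $(0,\infty)^K$. By (5) and (6),
$$\hat J(y)=J_\ell(\theta,\tilde f(y))+o(1)\succeq c\,\mathrm{Id}.$$
Since $\hat p(u)$ has nonnegative entries, $|\psi|\le C$, and then $V\preceq C\,\mathrm{Id}$. By construction $\sum_u\psi(u,y)\hat p(u)^\top=\mathrm{Id}$. Therefore
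$$\bar f(y)-f(y)=\sum_u\psi(u,y)\,\big((p(u)-\hat p(u))\cdot f(y)\big),$$
and Proposition 7 bounds $\|\bar f-f\|_2$.

For the last claim, note that $f_j\le(1+C\delta+o(1))\tilde f_j$ and $\sum_u\psi\psi^\top(\hat p\cdot\tilde f)=\hat J^{-1}$. Hence
$$V\preceq(1+C\delta)\hat J^{-1}+o(1)\,\mathrm{Id}.$$
For any fixed level $\ell_1$, monotonicity and (5) give
$$\hat J(y)\succeq J_{\ell_1}(\theta^\star,f^\star(y))-(C_{\ell_1}\delta+o(1))\,\mathrm{Id}.$$
Choose $\ell_1$ large using (7), and then $\delta$ small. ∎

Write $f_\lambda=\int f\varphi_\lambda\in\mathbb R^K$.

**Proposition 9.** *Let $a_\lambda\in\mathbb R^K$ be deterministic vectors, bounded by a constant, constant on each block and zero outside the blocks. Let $d$ be the number of nonzero $a_\lambda$. Let $\bar V$ be a deterministic matrix function with $V\preceq\bar V$ on $\mathcal G$. Then for $0<\eta\le1$,*
$$\begin{aligned}\mathbb E\|\hat f_{\tau(k)}-f_k\|_2^2\le{}&(1+\eta)\sum_\lambda\big((a_\lambda-e_k)\cdot f_\lambda\big)^2+\frac1{n_2}\sum_\lambda a_\lambda^\top\Big(\int\bar V\varphi_\lambda^2\Big)a_\lambda\\&+\frac{C\ell\sqrt d}{n_2}+\frac{C(|\mathcal B|+\ell^2)}{n_3}+\frac{Cm^C}{\eta N}.\end{aligned}$$

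*Proof.* The loss never exceeds $4N^2$. By (2), the joint law of the three segments is within total variation $C\rho^{\log^2N}$ of the product of their laws. At a cost $C/N$, we may therefore treat the segments as independent and work on $\mathcal G$. We may also ignore the projection on the ball, which does not increase the loss.

Condition on the first segment. By (1), both $Z_\lambda$ and $Z'_\lambda$ have mean $\bar f_\lambda=\int\bar f\varphi_\lambda$. Let $P$ be the orthogonal projection on $\mathcal W$. Then
$$\|\hat f_k-f_k\|_2^2=\operatorname{dist}(f_k,\mathcal W)^2+\|\hat f_k-Pf_k\|_2^2 .$$

The function $\sum_\lambda(a_\lambda\cdot Z_\lambda)\varphi_\lambda$ belongs to $\mathcal W$. So the first term has expectation at most
$$\sum_\lambda(a_\lambda\cdot\bar f_\lambda-f_{\lambda,k})^2+\sum_\lambda\operatorname{Var}(a_\lambda\cdot Z_\lambda).$$
The first sum is at most $(1+\eta)\sum_\lambda((a_\lambda-e_k)\cdot f_\lambda)^2+C\eta^{-1}\|\bar f-f\|_2^2$. The second is bounded by Lemma 13, applied to the orthogonal functions $a_\lambda\varphi_\lambda$.

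The second term is at most $2\|\bar f-f\|_2^2+2\|\hat f_k-P\bar f_k\|_2^2$. Condition also on the second segment, and take an orthonormal basis $(h_i)$ of $\mathcal W$. It has at most $K|\mathcal B|$ elements, and
$$\langle\hat f_k,h_i\rangle=\frac1{n_3}\sum_{t\in I_3}\psi_k(U_t,Y_t)h_i(Y_t)$$
has mean $\langle\bar f_k,h_i\rangle$. Lemma 13 gives $\mathbb E\|\hat f_k-P\bar f_k\|_2^2\le C(|\mathcal B|+\ell\sqrt{|\mathcal B|})/n_3$.

It remains to integrate over the first segment, using Lemma 8 and $\mathbb E\Delta^2\le Cm^C/N$. ∎

We now prove Theorem 3. The statement on $\hat K$ and $\tau$ is in Proposition 7. For $M\le N$, take $a_\lambda=e_k$ on the blocks that meet $\{1,\dots,M\}$, and $a_\lambda=0$ elsewhere. Then $d<2M$ and $|\mathcal B|\le C\log N$. Proposition 9, with $\bar V=C\,\mathrm{Id}$ and $\eta=1$, bounds the risk by
$$2\|f_k-f_{M,k}\|_2^2+C\,\frac{M+\log N+m^C}N .$$
Since $m^C=o(\log N)$, this is the claim. The case $M=1$ shows that the risk is bounded by a constant, which covers $M>N$. ∎

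### 7.5 Proof of Theorem 5: upper bound

Put $W=N^{1/(2s+D)}$, so that $W^D/N=W^{-2s}=N^{-2s/(2s+D)}$. Write $\gamma\cdot R=\sum_{j\in\mathcal E}\gamma_jR_j$. Fix $\gamma\in(0,\infty)^{\mathcal E}$ and $\epsilon\in(0,1)$, and take $\delta$ as in Lemma 8. In this subsection $C$ may depend on $\gamma$ but not on $\epsilon$.

The minimum in (4) is that of a strictly convex function over an ellipsoid, and both vary continuously with $(y,\xi)$. The minimizer $a(y,|\xi|)$ is thus unique and continuous. It is bounded because $e_k$ is feasible, and it vanishes when $|2\pi\xi|^{2s}\ge1/\gamma_k$. In particular $F(\gamma)<\infty$. Extend it to $\bar a(y,|\xi|)\in\mathbb R^K$ by the minimizer in (3). Then $\bar a$ has the same properties, $\bar a_{\mathcal R}=0$, and $\bar a^\top\Sigma\bar a=a^\top\Omega a$.

For $\lambda=(z,\omega)$ with $r_i\le|\omega|<r_{i+1}$, set
$$a_\lambda=e_k\ \text{ if }r_i<\epsilon W,\qquad a_\lambda=\bar a(z,r_i/W)\ \text{ otherwise.}$$
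Since $W=o(N^{1/D})$, these vectors vanish outside the blocks for $N$ large. We have $d\le CW^D$, $|\mathcal B|\le Cq^D\ell\log N$ and $n_3\ge cN/\ell$. So the last three terms in Proposition 9 are $o(W^{-2s})$.

*Bias.* Only indices with $r_i\ge\epsilon W$ contribute, and the states in $\mathcal R$ do not contribute. By Lemma 14(iii), the triangle inequality and $|f_j^\star|_{s_j}<\infty$, every $j$ satisfies
$$\sum_{\lambda:\,|\omega|\ge\epsilon W}|2\pi\omega|^{2s_j}f_{\lambda,j}^2\le R_j+o(1).\tag{10}$$
The Cauchy–Schwarz inequality, the constraint in (4) and $r_i\le|\omega|$ give
$$\Big(\sum_{j\in\mathcal E}(a_\lambda-e_k)_jf_{\lambda,j}\Big)^2\le W^{-2s}|2\pi\omega|^{2s}\sum_{j\in\mathcal E}\gamma_jf_{\lambda,j}^2 .$$
By (10), the sum of these terms is at most $W^{-2s}(\gamma\cdot R+o(1))$. Again by (10), a state $j\in\mathcal S$ contributes $O((\epsilon W)^{-2s_j})=o(W^{-2s})$. Minkowski's inequality yields
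$$\sum_\lambda\big((a_\lambda-e_k)\cdot f_\lambda\big)^2\le W^{-2s}(\gamma\cdot R+o(1)).$$

*Variance.* Take $\bar V=\Sigma+\epsilon\,\mathrm{Id}$. At most $C\epsilon^DW^D$ indices have $r_i<\epsilon W$. For the others, $r_i/|\omega|\to1$ uniformly. Lemma 14(ii) and (iv) give
$$\sum_\lambda a_\lambda^\top\Big(\int\bar V\varphi_\lambda^2\Big)a_\lambda\le W^D\big(F(\gamma)+C\epsilon+o(1)\big).$$

Since $n_2\sim N$, Proposition 9 shows that the upper limit in Theorem 5(ii) is at most $(1+\eta)\gamma\cdot R+F(\gamma)+C\epsilon$ for $\delta$ small. Let $\eta$ and $\epsilon$ tend to zero, and minimize over $\gamma$. This proves the inequality "$\le$" in (ii). Equality follows from (i), because $\hat f_{\tau(k)}$ is a function of the data and of $\theta^\star$. ∎

### 7.6 Proof of Theorem 5: lower bound

#### 7.6.1 A dual formula for the constant

For $T\succeq0$ and $\Omega$ positive definite, let
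$$\beta(T,\Omega)=\min_a\big\{(a-e_k)^\top T(a-e_k)+a^\top\Omega a\big\}.$$
This is concave in $T$ and vanishes at $T=0$. Let $\mathcal K$ be the cone of continuous maps $T(y,\xi)$ with values in the positive semidefinite matrices indexed by $\mathcal E$, and with compact support disjoint from $\{\xi=0\}$. Set
$$G(T)=\iint\beta(T(y,\xi),\Omega(y))\,d\xi\,dy,\qquad c_j(T)=\iint|2\pi\xi|^{2s}T_{jj}(y,\xi)\,d\xi\,dy .$$

**Lemma 10.** *One has $\mathsf P_k=\sup\{G(T):\ T\in\mathcal K,\ c_j(T)<R_j\text{ for all }j\in\mathcal E\}$, and $0<\mathsf P_k<\infty$.*

*Proof.* Fix $\gamma\in(0,\infty)^{\mathcal E}$. Write $\Gamma=\operatorname{diag}(\gamma)$ and $r=|2\pi\xi|^s$. Let $a$ be the minimizer in (4), and $b=a-e_k$. We first show that
$$\sup_{T\in\mathcal K}\{G(T)-\gamma\cdot c(T)\}=F(\gamma).\tag{11}$$
The constraint $b^\top\Gamma^{-1}b\le r^2$ implies $bb^\top\preceq r^2\Gamma$. Hence $\beta(T,\Omega)\le r^2\operatorname{tr}(\Gamma T)+a^\top\Omega a$, which gives "$\le$".

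For the converse, let $\xi\neq0$ and put
$$\nu=|\Gamma^{1/2}\Omega a|/r,\qquad T_\gamma=\nu r^{-2}\,\Gamma^{-1}bb^\top\Gamma^{-1}.$$
This map is continuous on $\{\xi\ne0\}$ and vanishes where $a=0$. Where $a\ne0$ the constraint is active, and the Lagrange condition reads $\Omega a=-\nu\Gamma^{-1}b$. Then $T_\gamma b+\Omega a=0$, so $a$ attains the minimum defining $\beta(T_\gamma,\Omega)$. Also $b^\top T_\gamma b=\nu r^2=r^2\operatorname{tr}(\Gamma T_\gamma)$. In all cases,
$$\beta(T_\gamma,\Omega)-r^2\operatorname{tr}(\Gamma T_\gamma)=a^\top\Omega a .$$
Multiply $T_\gamma$ by a continuous cutoff $\vartheta(\xi)\in[0,1]$ vanishing near $0$. By concavity, $\beta(\vartheta T_\gamma,\Omega)\ge\vartheta\beta(T_\gamma,\Omega)$. Letting $\vartheta\uparrow1$ proves (11).

Now let $\phi(R)=\sup\{G(T):T\in\mathcal K,\ c(T)\le R\}$ for $R\in(0,\infty)^{\mathcal E}$. This function is concave, nondecreasing and positive. By (11), $\phi(R)\le\mathsf P_k<\infty$. So $\phi$ has a supergradient $\gamma^0\ge0$ at $R$, and for all $T\in\mathcal K$,
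$$G(T)-\gamma^0\cdot c(T)\le\phi(R)-\gamma^0\cdot R .$$
Apply (11) with $\gamma=\gamma^0+\eta\mathbf 1$, $\eta>0$. We get $\mathsf P_k\le\gamma\cdot R+F(\gamma)\le\phi(R)+\eta\sum_jR_j$. Hence $\mathsf P_k=\phi(R)$. The constraints can be made strict because $G((1-\eta)T)\ge(1-\eta)G(T)$. ∎

#### 7.6.2 Fisher information

Let $g:\mathbb T^D\to\mathbb R^K$ be bounded with $\int g=0$. Let $\mathcal I_N(f;g)$ be the Fisher information at $x=0$ of the model in which $Y_{1:N}$ has parameter $(Q^\star,f+xg)$.

**Lemma 11.** *For every $\epsilon>0$ there are $\delta_1>0$ and $C_\epsilon$ with the following property. Let $\max_j\|f_j-f_j^\star\|_\infty\le\delta_1$. Let $g_1,\dots,g_d$ be such functions, pairwise orthogonal in $L^2(\mathbb T^D;\mathbb R^K)$, with norms at most $A$. Then*
$$\frac1N\sum_{i=1}^d\mathcal I_N(f;g_i)\le\Big(1+\frac{C_\epsilon}N\Big)\Big[\sum_{i=1}^d\int g_i^\top(J+\epsilon\,\mathrm{Id})g_i+C_\epsilon A^2\sqrt d\,\Big].$$

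*Proof.* Take $\delta_1<\frac12\min_{j,y}f_j^\star(y)$, and fix integers $L$ and $n>2L$. Extend the sample to length $n\lceil N/n\rceil$, and reveal the states $X_0,X_n,X_{2n},\dots$. This can only increase the information.

The law of the revealed states does not depend on $f$. Given these states, the blocks of $n$ observations are independent. Hence $\mathcal I_N(f;g)\le\lceil N/n\rceil\,\mathbb ES^2$, where $S$ is the conditional score of the first block. The block likelihood is linear in each vector $f(Y_t)$, so
$$S=\sum_{t=1}^nS_t,\qquad S_t=\frac{w_{[t]}\cdot g(Y_t)}{w_{[t]}\cdot f(Y_t)} .$$
Here $w_{[t]}$ is the law of $X_t$ given $X_0$, $X_n$ and the other observations of the block. Given these variables, $Y_t$ has density $w_{[t]}\cdot f$. Therefore
$$\mathbb ES_t^2=\int g(y)^\top\,\mathbb E\Phi(w_{[t]},f(y))\,g(y)\,dy .$$

Suppose $L\le t\le n-L$. By the Markov property, $w_{[t]}$ is a conditional expectation of the law of $X_t$ given $X_{t-L}$, $X_{t+L}$ and $(Y_{t'})_{0<|t'-t|<L}$. By Jensen's inequality and stationarity,
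$$\mathbb E\Phi(w_{[t]},f(y))\preceq\mathbb E\Phi(w^{(L)},f(y)),$$
where $w^{(L)}$ and the expectation now refer to $(Q^\star,f)$.

By homogeneity, the right side is the integral of $\Phi(\cdot,f(y))$ evaluated at the vector of joint densities of $X_0=j$ and the conditioning variables. This vector moves by at most $C_L\delta_1$ in $L^1$ when $f$ is replaced by $f^\star$. By (5) and (8), the right side is thus within $C_L\delta_1+C\rho^L$ of $J(y)$. For the remaining values of $t$, at most $2L$ in number, use $\Phi\preceq C\,\mathrm{Id}$. Choose $L$ large, then $n$ large and $\delta_1$ small. We obtain
$$\frac1n\sum_t\mathbb ES_t^2\le\int g^\top(J+\epsilon\,\mathrm{Id})g .$$

Each $S_t$ is the inner product of $g(Y_t)$ with a bounded random vector that does not depend on $g$. So $n^{-1}\sum_{t\ne t'}\mathbb ES_tS_{t'}=\langle\mathsf K,g\otimes g\rangle$ for a matrix kernel $\mathsf K$, independent of $g$ and bounded by $Cn$. The functions $g_i\otimes g_i$ are orthogonal, so
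$$\sum_i\langle\mathsf K,g_i\otimes g_i\rangle\le\|\mathsf K\|_2\,A^2\sqrt d .\qquad∎$$

#### 7.6.3 The prior

Fix $T\in\mathcal K$ and $\eta\in(0,1)$ with $c_j(T)<(1-\eta)^2R_j$ for all $j\in\mathcal E$. Fix $t>0$. Let $\vartheta(\xi)\in[0,1]$ be continuous, compactly supported away from $0$, and equal to $1$ on the support of $T$. Define a block diagonal $K\times K$ matrix $\bar T(y,\xi)$, equal to $T$ on $\mathcal E$, to $t\vartheta\,\mathrm{Id}$ on $\mathcal R$, and to $0$ on $\mathcal S$.

Fix $\epsilon>0$. Since $\Theta(\delta)$ increases with $\delta$, we may assume that $\delta$ is at most the $\delta_1$ of Lemma 11. Below, $C$ may depend on $\bar T$ but not on $\epsilon$.

Use the basis of Tuning II. Put $T_\lambda=\bar T(z,\omega/W)$ and $\Lambda=\{\lambda:T_\lambda\ne0\}$. Then $|\Lambda|\le CW^D$, and $cW\le|\omega|\le CW$ on $\Lambda$. For $\zeta=(\zeta_\lambda)\in(\mathbb R^K)^\Lambda$, set
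$$h_\zeta=N^{-1/2}\sum_{\lambda\in\Lambda}T_\lambda^{1/2}\zeta_\lambda\,\varphi_\lambda .$$
Each coordinate of $h_\zeta$ integrates to zero. Consider the seminorm
$$\mathfrak n(h)=\max_j\max\big\{\|h_j\|_\infty/\delta,\ |h_j|_{s_j}/\sqrt{R_j}\big\}.$$
If $\mathfrak n(h_\zeta)\le1$, then $(Q^\star,f^\star+h_\zeta)\in\Theta(\delta)$.

For $\zeta$ standard Gaussian, we claim that $\mathbb P(\mathfrak n(h_\zeta)\le1-\eta)\to1$. We check each constraint.

- For $j\in\mathcal E$, Lemma 14(iii) gives $|h_{\zeta,j}|_s^2=(1+o(1))N^{-1}\sum_\lambda|2\pi\omega|^{2s}(T_\lambda^{1/2}\zeta_\lambda)_j^2$. The last expression, without the factor $1+o(1)$, has mean tending to $c_j(T)$ and variance $O(W^{-D})$.
- For $j\in\mathcal R$, $\mathbb E|h_{\zeta,j}|_{s_j}^2=O(W^{2s_j-2s})\to0$. For $j\in\mathcal S$, $h_{\zeta,j}=0$.
- Each $h_{\zeta,j}$ is a Gaussian trigonometric polynomial of degree at most $CW$, with pointwise variance at most $Cq^DW^{-2s}$. By Bernstein's inequality for derivatives, its supremum norm is at most twice its maximum modulus on a grid of $CW^D$ points. Hence $\mathbb E\|h_{\zeta,j}\|_\infty\le C(q^DW^{-2s}\log N)^{1/2}\to0$.

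Let $\Xi(\zeta)=\min\{1,(1-\mathfrak n(h_\zeta))_+/\eta\}$. Our prior has density proportional to $\Xi^2$ times the standard Gaussian density, and we set $f=f^\star+h_\zeta$. This prior is carried by $\Theta(\delta)$, and its normalizing constant tends to $1$.

#### 7.6.4 End of the proof

Let $v_\lambda\in\mathbb R^K$ be bounded deterministic vectors, and put $u_\lambda=T_\lambda^{1/2}v_\lambda$. Let $\partial_\lambda$ denote differentiation in $\zeta_\lambda$ along $v_\lambda$. Then $\partial_\lambda f=N^{-1/2}u_\lambda\varphi_\lambda$. As $u_\lambda$ vanishes on $\mathcal S$,
$$|\partial_\lambda\Xi|\le\eta^{-1}\mathfrak n(N^{-1/2}u_\lambda\varphi_\lambda)=O\big((q^{D/2}+W^s)/\sqrt N\big)=o(1).$$
With expectations under the standard Gaussian law, the Fisher information of the prior in this direction is at most
$$\frac{\mathbb E\big(-(v_\lambda\cdot\zeta_\lambda)\,\Xi+2\partial_\lambda\Xi\big)^2}{\mathbb E\,\Xi^2}\le|v_\lambda|^2+o(1),$$
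uniformly in $\lambda$.

Let $\check f$ be any estimator. After projection on a ball, we may assume that $\|\check f\|_2$ is bounded. Put $\mathsf e_\lambda=\sqrt N\langle\check f-f_k,\varphi_\lambda\rangle$, so that $\partial_\lambda\mathsf e_\lambda=-u_{\lambda,k}$. From now on, expectations refer to the joint density $\varpi$ of $(\zeta,Y_{1:N})$.

This density is locally Lipschitz in $\zeta$, with Gaussian decay. Integration by parts gives $\mathbb E[\mathsf e_\lambda\,\partial_\lambda\log\varpi]=u_{\lambda,k}$. The likelihood score is centred given $\zeta$, hence uncorrelated with the prior score. Therefore
$$\mathbb E\,\mathsf e_\lambda^2\ge2u_{\lambda,k}-\mathbb E(\partial_\lambda\log\varpi)^2\ge2u_{\lambda,k}-|v_\lambda|^2-\frac1N\mathbb E\,\mathcal I_N(f;u_\lambda\varphi_\lambda)-o(1).$$
Sum over $\Lambda$, and apply Bessel's inequality, Lemma 11 and Lemma 14(ii). This gives
$$N\,\mathbb E\|\check f-f_k\|_2^2\ge\sum_{\lambda\in\Lambda}\big[2u_{\lambda,k}-|v_\lambda|^2-u_\lambda^\top J(z)u_\lambda\big]-(C\epsilon+o(1))W^D .$$

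Choose $v_\lambda=(\mathrm{Id}+T_\lambda^{1/2}J(z)T_\lambda^{1/2})^{-1}T_\lambda^{1/2}e_k$, which is bounded. The bracket equals $e_k^\top T_\lambda^{1/2}v_\lambda$. By the Woodbury identity, this is
$$e_k^\top\big[T_\lambda-T_\lambda(T_\lambda+\Sigma(z))^{-1}T_\lambda\big]e_k=\beta(T_\lambda,\Sigma(z)).$$
The maximal risk dominates the Bayes risk. By Lemma 14(iv), the lower limit in Theorem 5(i) is thus at least $\iint\beta(\bar T,\Sigma)-C\epsilon$.

Let $\epsilon\to0$, and then $t\to\infty$. Where $\vartheta>0$, the penalty $t\vartheta|a_{\mathcal R}|^2$ forces $a_{\mathcal R}=0$ in the limit. So by (3), $\beta(\bar T,\Sigma)$ increases to $\beta(T,\Omega)$. Where $\vartheta=0$, both quantities vanish. By monotone convergence, the lower limit is at least $G(T)$. Lemma 10 concludes the proof. ∎

### 7.7 Proof of Corollary 6

(a) When $\mathcal E=\{k\}$, the minimum in (4) is $\Omega(y)(1-\sqrt\gamma\,|2\pi\xi|^s)_+^2$. Integration in polar coordinates gives
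$$F(\gamma)=\frac{2s^2\,v_D\,\sigma_k^2}{(2\pi)^D(s+D)(2s+D)}\,\gamma^{-D/(2s)} .$$
Minimizing $\gamma R_k+F(\gamma)$ gives the formula.

(b) The minimum of $\bar a^\top\Sigma\bar a$ under the single constraint $\bar a_k=1$ is $1/J_{kk}$. By (3), $\Omega\ge1/J_{kk}$, with equality if $\mathcal R$ is empty. If $\mathcal S$ is empty, then $\Omega=\Sigma_{kk}$. By (8), $w\cdot f^\star(y)>w_kf_k^\star(y)$ almost surely. Hence $J_{kk}(y)<\pi_k^\star/f_k^\star(y)$, and $\sigma_k^2>1/\pi_k^\star$.

(c) The vector $w$ is a conditional expectation of $w^{(1)}$, and $w_j^{(1)}$ is proportional to $Q^\star(X_{-1},j)Q^\star(j,X_1)$. So $w\to\boldsymbol\pi$ uniformly, and $J\to\boldsymbol\pi\boldsymbol\pi^\top/(\boldsymbol\pi\cdot f^\star)$ uniformly. Thus $\int1/J_{kk}\to1/\pi_k^2$. For a vector $v$ orthogonal to $\boldsymbol\pi$ with $v_k\ne0$, we have $(J^{-1})_{kk}\ge v_k^2/(v^\top Jv)\to\infty$ uniformly. ∎

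## Appendix A. Concentration and variance inequalities

Both lemmas hold for $\theta\in\mathcal V_{\delta_0}$.

**Lemma 12.** *Let $\xi_t$ be the indicator that $(Y_{t-\ell},\dots,Y_{t+\ell})$ lies in a given measurable set. For $n\ge\ell$ and $x>0$,*
$$\mathbb P\Big(\Big|\frac1n\sum_{t=1}^n\xi_t-\mathbb E\xi_0\Big|>x\Big)\le2e^{-cnx^2/\ell^2}.$$

*Proof.* Reveal the $n+2\ell$ relevant pairs $(X_i,Y_i)$ one at a time. At step $i$, the conditional expectation of $\xi_t$ does not change if $t+\ell<i$. It changes by at most $1$ if $|t-i|\le\ell$, and by at most $C\rho^{t-\ell-i}$ if $t-\ell>i$, by (2). The martingale increments of $\sum_t\xi_t$ are therefore bounded by $C\ell$. Apply the Azuma–Hoeffding inequality. ∎

**Lemma 13.** *Let $\psi(u,y)\in\mathbb R^K$ be deterministic with $|\psi|\le C$, and let $V(y)=\sum_u\psi\psi^\top(p(u)\cdot f(y))$. Let $g_1,\dots,g_d$ be pairwise orthogonal in $L^2(\mathcal Y;\mathbb R^K)$, with norms at most $A$. Then*
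$$n\sum_{i=1}^d\operatorname{Var}\Big(\frac1n\sum_{t=1}^n\psi(U_t,Y_t)\cdot g_i(Y_t)\Big)\le\sum_{i=1}^d\int g_i^\top Vg_i+CA^2\ell\sqrt d .$$

*Proof.* Let $G_t=\psi(U_t,Y_t)\cdot g(Y_t)$ and $f_+=\sum_jf_j$, so that $\|f_+\|_2\le C$. By (1), $\mathbb EG_0^2=\int g^\top Vg$.

For $t\ge1$, the density of $(Y_0,Y_t)$ is at most $f_+\otimes f_+$. Conditioning on this pair shows that $\operatorname{Cov}(G_0,G_t)=\langle\mathsf K_t,g\otimes g\rangle$, where $\mathsf K_t$ does not depend on $g$ and $|\mathsf K_t|\le Cf_+\otimes f_+$. For $t>2\ell$, the Markov property gives
$$\operatorname{Cov}(G_0,G_t)=\sum_{i,j}\mathbb E[G_0\mathbf 1_{X_\ell=i}]\,\big(Q^{t-2\ell}(i,j)-\pi_j\big)\,\mathbb E[G_t\mid X_{t-\ell}=j].$$
Each expectation is the integral of $g$ against a function bounded by $Cf_+$. So for these $t$ we can take $|\mathsf K_t|\le C\rho^{t-2\ell}f_+\otimes f_+$.

The kernel $\mathsf K=2\sum_{t=1}^{n-1}(1-t/n)\mathsf K_t$ therefore satisfies $\|\mathsf K\|_2\le C\ell$, and
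$$n\operatorname{Var}\Big(\frac1n\sum_tG_t\Big)\le\int g^\top Vg+\langle\mathsf K,g\otimes g\rangle .$$
Sum over $g=g_i$, and use $\|\sum_ig_i\otimes g_i\|_2\le A^2\sqrt d$. ∎

## Appendix B. The localized trigonometric basis

**Lemma 14.** *The functions $\varphi_\lambda$, $\lambda=(z,\omega)$, of Tuning II have the following properties as $N\to\infty$.*

*(i) They form an orthonormal basis of $L^2(\mathbb T^D)$. One has $|\varphi_\lambda|\le\sqrt2\,q^{D/2}$, and $\int\varphi_\lambda=0$ if $\omega\ne0$.*

*(ii) For every continuous $g$, $\sup_\lambda|\int g\varphi_\lambda^2-g(z)|\to0$.*

*(iii) Let $r/\ell\to\infty$, and let $h^>=\sum_{|\omega|\ge r}h_\lambda\varphi_\lambda$, where $h_\lambda=\langle h,\varphi_\lambda\rangle$. Then $h^>$ is obtained from $h$ by deleting Fourier coefficients, including all those with $|\eta|<r-\ell\sqrt D$. For each $s>0$, uniformly in $h$,*
$$|h^>|_s^2=(1+o(1))\sum_{|\omega|\ge r}|2\pi\omega|^{2s}h_\lambda^2 .$$

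*(iv) If $W$ is a positive power of $N$ and $g$ is continuous with compact support on $\mathbb T^D\times\mathbb R^D$, then $W^{-D}\sum_\lambda g(z,\omega/W)\to\iint g$.*

*Proof.* Fix $\omega$. By discrete Fourier inversion, the $q^D$ functions $\kappa(y-z)e^{2\pi i\omega\cdot y}$ form an orthonormal basis of the trigonometric polynomials with spectrum in the cube $\omega+\{-\ell,\dots,\ell\}^D$. These cubes tile $\mathbb Z^D$. For $\omega\ne0$, the pair $\varphi_{z,\pm\omega}$ is a unitary transform of the pair $\kappa(y-z)e^{\pm2\pi i\omega\cdot y}$. This proves (i).

It also proves (iii), since $\big||\eta|-|\omega|\big|\le\ell\sqrt D$ on the two cubes centred at $\pm\omega$.

For (ii), note that $\int\varphi_\lambda^2=1$ and $\varphi_\lambda^2\le2\kappa(\cdot-z)^2$. The function $\kappa^2$ is the Fejér kernel, an approximate identity.

The sum in (iv) is a Riemann sum with meshes $1/q$ and $q/W$, and cells of volume $W^{-D}$. ∎
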